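\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\tpm}{\tau^\pm_\varphi}
\newcommand{\tp}{\tau^-_\varphi}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title{Optimal regularity of volume time functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular Geroch's volume functions can be made on globally hyperbolic spacetimes. For smooth weights of sufficiently fast decay they are $C^{2,1}$ if the metric is $C^{2,1}$, and $C^{1,1}$ if the metric is $C^{1,1}$. Nothing is assumed about cut points or conjugate points. The result is sharp at both ends. There is a flat spacetime on which no smooth positive weight gives a three times differentiable volume function, and for each $\alpha<1$ there is a $C^{1,\alpha}$ metric for which no continuous positive weight gives a differentiable one.
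\end{abstract}

\maketitle

\section{Introduction}

Geroch~\cite{Geroch} obtained time functions on a globally hyperbolic spacetime $(M,g)$ from the weighted volumes
\begin{equation}\label{tau}
 \tpm(p)=\int_{J^\pm(p)}\varphi\,d\mu_g\;.
\end{equation}
Smooth time functions have since been constructed by other methods~\cite{BS,FS}, which give no information on \eqref{tau} itself. Chru\'sciel, Grant and Minguzzi~\cite{CGM} proved that, for $C^{2,1}$ metrics and suitable smooth $\varphi>0$, the functions $\tpm$ are $C^1$ with timelike gradient. Garc\'ia-Heveling~\cite{GH} recently proved the same for the weight $\varphi=1$ in two cosmological settings. It was suggested in~\cite{CGM} that $\tpm$ might be $C^{1,1}$, on account of the Lipschitz continuity of the Riemannian cut time~\cite{IT}. To our knowledge this has remained open. The Lorentzian version of~\cite{IT}, due to Metsch~\cite{Metsch}, covers a null direction only if its cut point precedes its first conjugate point.

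We show that the suggested regularity holds already for $C^{1,1}$ metrics, and that under the hypothesis of~\cite{CGM} one gains a further derivative. All H\"older classes on $M$ are meant locally. We fix a smooth complete Riemannian metric $h$ and write $|\varphi|_3=\sum_{j\le3}|(\nabla^h)^j\varphi|_h$. The proof of the following theorem is completed in Section~\ref{third}.

\begin{theorem}\label{main}
Let $k\in\{1,2\}$ and let $(M,g)$ be globally hyperbolic with $g\in C^{k,1}$. There is a continuous function $\varepsilon\colon M\to(0,\infty)$ such that
\[
 \tpm\in C^{k,1}
\]
for every smooth $\varphi$ satisfying $|\varphi|_3\le\varepsilon$ outside a compact set. Positive weights of this kind exist, and for all of them the gradients of $\tpm$ are timelike.
\end{theorem}

For such positive weights Geroch's Cauchy time function $\ln(\tau^-_\varphi/\tau^+_\varphi)$ is therefore $C^{k,1}$ without any smoothing. When $k=2$ its level sets have a Lipschitz second fundamental form. The conclusion cannot be raised to $C^3$, however regular the metric is, and below $C^{1,1}$ even differentiability is lost:

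\begin{theorem}\label{sharp}
In every dimension $n+1\ge3$ the following hold.
\begin{itemize}
\item[(a)] There are a flat, geodesically complete, globally hyperbolic spacetime and a point $p$ such that, for every smooth integrable $\varphi>0$, neither of $\tpm$ is three times differentiable at $p$.
\item[(b)] For every $\alpha\in(0,1)$ there are a globally hyperbolic spacetime with a $C^{1,\alpha}$ metric and a point $p$ such that, for every continuous integrable $\varphi>0$, neither of $\tpm$ is differentiable at $p$.
\end{itemize}
\end{theorem}

For product spacetimes our problem contains that of the regularity of the Fr\'echet function $\int d(\cdot,x)^2\psi(x)\,d\mathrm{vol}(x)$ of a closed Riemannian manifold. Hotz, Le and Wood~\cite{HLW} identified the contribution of the cut locus to its Hessian. It follows from recent work of Qiu, Yao and Yu~\cite[Proposition~1]{QYY} that this function is $C^2$ for smooth metrics and continuous $\psi$. For smooth $\psi$ we obtain $C^{2,1}$, which is again optimal.

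Let us describe the proof for $k=2$. Away from the vertex, we write $J^-(p)$ locally as the union of the pasts of points on a small timelike cylinder. These points lie before the cut locus of $p$, so they move regularly with $p$. We keep finitely many of them and differentiate the volume three times. This produces integrals over single cones, over the creases where two cones meet, and over the corners where three meet. Second derivatives of such finite envelopes are studied in semi-discrete optimal transport~\cite{KMT}. What we need is a bound on third derivatives that does not depend on the number or the position of the cones. At a corner, the three null directions span a triangle inscribed in the celestial sphere, of area $A$, say. We show that the corners have bounded total mass when counted with the weight $A^2$. We also show that the three creases ending at a corner make contributions which cancel up to $O(A^2)$, however thin the triangle is.

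Section~\ref{cones} contains the local description of $J^-(p)$. Sections~\ref{second} and~\ref{third} treat $k=1$ and $k=2$. In Section~\ref{nodecay} we apply the results to the cosmological volume function and to the Fr\'echet function. Theorem~\ref{sharp} is proved in the last section.

\section{The light cones}\label{cones}

The manifold $M$ is smooth, of dimension $n+1\ge2$, and the signature is $(-,+,\dots,+)$. We write $q\le p$ for $q\in J^-(p)$ and $q\ll p$ for $q\in I^-(p)$, and we set $E^-(p)=J^-(p)\setminus I^-(p)$. By time reversal it is enough to study $\tp$. Until the end of Section~\ref{nodecay}, $(M,g)$ and $k$ are as in Theorem~\ref{main}.

We use the following standard facts. For (C1) and (C2) with $C^{1,1}$ metrics see \cite{CG,FS,KSSV,Min,Sam}. For (C3) see \cite[Propositions~4.5.12 and~6.7.1]{HE} and \cite[Section~2]{CGM}.
\begin{itemize}
\item[(C1)] The relation $\ll$ is open and $\le$ is closed. If $q\le m\ll p$ or $q\ll m\le p$, then $q\ll p$. For compact $K$ the set $J^+(K)\cap J^-(K)$ is compact. There is a smooth time function $\mathsf t$ with timelike gradient.
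\item[(C2)] If $q\not\ll p$, every causal curve from $q$ to $p$ is an unbroken null geodesic, up to parametrisation. Every point has a neighbourhood such that the null geodesic segments contained in it are achronal in $M$.
\item[(C3)] Let $k=2$. Distinct causally related points are joined by a causal geodesic. No interior point of an achronal null geodesic segment is conjugate to an end point.
\end{itemize}
On a compact set $d\mathsf t(X)\ge c|X|_h$ for future causal $X$, so the causal curves in that set have bounded $h$-length. The geodesic equation bounds the derivative of $\log|\dot\gamma|_h$ with respect to $h$-arc length. Hence, for affinely parametrised causal geodesics with end points in a given compact set,
\begin{equation}\label{speed}
 \mathrm{length}_h(\gamma)\le C\;,\qquad \max|\dot\gamma|_h\le C\min|\dot\gamma|_h\;.
\end{equation}

Fix $q_0\in M$ and smooth coordinates $q=(t,x)\in\R\times\R^n$ centred at $q_0$, such that $g=-dt^2+|dx|^2$ at the origin and $\partial_t$ is future-directed timelike throughout the chart. We first check that small light cones are as regular as the metric, uniformly up to the vertex.

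\begin{lemma}\label{small}
There are $C^{k,1}$ functions $c^\pm(q,r,\omega)$, defined for $(q,r)$ near $(0,0)$ and $\omega\in\Sn$, with $c^\pm(0,0,\cdot)=1$, such that the functions
\[
 u^\pm(q,x+r\omega):=t\pm r\,c^\pm(q,r,\omega)\;,\qquad q=(t,x),\ r>0\;,
\]
have the following properties for $q$ and $(t',x')$ near the origin, $x'\ne x$.
\begin{itemize}
\item[(i)] $(t',x')\in J^\pm(q)$ if and only if $\pm(t'-u^\pm(q,x'))\ge0$.
\item[(ii)] The covector $d_qu^\pm(q,x')$ is null and uniformly bounded.
\item[(iii)] As $r\to0^+$, $d_qu^\pm(0,r\omega)\to dt\mp\omega\cdot dx$ in $C^{k-1}(\Sn)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\{|y|\le5\}\subset\R^{n+1}$ let $G$ be the metric with components $g_{\mu\nu}(q+ry)$. Its geodesic equation $\ddot\gamma=-r\,\Gamma(q+r\gamma)(\dot\gamma,\dot\gamma)$ has $C^{k-1,1}$ coefficients. On the ball of radius $4$, its exponential map at $y=0$ differs from the identity by $O(r)$ in Lipschitz norm. So for small $(q,r)$ each $y$ with $|y|\le3$ is the end point of a geodesic $\gamma\colon[0,1]\to\R^{n+1}$ starting at $0$, and $(\gamma,\dot\gamma)$ is $C^{k-1,1}$ in $(q,r,y)$. The first variation formula, which requires only Lipschitz dependence of $(\gamma,\dot\gamma)$ on the parameters, gives for the energy $\sigma=\frac12\int_0^1G(\dot\gamma,\dot\gamma)$
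\[
 d\sigma=G(\dot\gamma(1),dy)+\frac12\int_0^1(d_{(q,r)}G)(\dot\gamma,\dot\gamma)\;.
\]
The right-hand side is $C^{k-1,1}$, so $\sigma(q,r,y)$ is $C^{k,1}$. Since $\sigma(0,0,(\pm c,\omega))=\frac12(1-c^2)$, the equation $\sigma(q,r,(\pm c,\omega))=0$ has a $C^{k,1}$ solution $c=c^\pm$ near $1$.

For $r>0$ and $y=(\pm c^\pm,\omega)$, the curve $\bar\gamma=q+r\gamma$ is a null geodesic of $g$ from $q$ to $(u^\pm(q,x'),x')$. It is achronal by (C2), and (i) follows from (C1) because $\partial_t$ is timelike. When $q$ varies and $x'$ is fixed, the energy of $\bar\gamma$ remains zero. Thus $g(\dot{\bar\gamma}(0),\cdot)=g(\dot{\bar\gamma}(1),\partial_t)\,d_qu^\pm$, and $d_qu^\pm$ is null. The remaining claims follow from
\[
 d_qu^\pm=dt\pm r\,d_qc^\pm\mp\big[(c^\pm+r\partial_rc^\pm)\,\omega+\nabla_\omega c^\pm\big]\cdot dx\;.\qedhere
\]
\end{proof}

For $\rho$ compactly supported in the chart, put
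\[
 T_\rho(p)=\int_{J^-(p)}\rho\,dq\;,\qquad \Phi(t,x)=\int_{-\infty}^t\rho(t',x)\,dt'\;.
\]
We call a pair $(p_0,q_0)$ \emph{regular} if there are neighbourhoods $P\ni p_0$, $U\ni q_0$ and a constant $C$ such that
\begin{equation}\label{regular}
 \|T_\rho\|_{C^{k,1}(P)}\le C\|\rho\|_{C^{k,1}}\qquad\text{for all }\rho\in C^{k,1}_c(U)\;.
\end{equation}
Our main task is to prove that every pair is regular.

\begin{lemma}\label{vertex}
If $q_0\notin E^-(p_0)$ or $q_0=p_0$, then $(p_0,q_0)$ is regular. In the second case, if $\rho\ge0$ and $\rho(p_0)>0$, then $X(T_\rho)>0$ for every future causal vector $X\ne0$ at $p_0$.
\end{lemma}

\begin{proof}
In the first case $T_\rho$ is constant on $P$ when $P$ and $U$ are small, by (C1). In the second case take $P=U$ of diameter less than a small $r_1$. For $p=(t,x)$,
\[
 T_\rho(p)=\int\Phi(u^-(p,x'),x')\,dx'=\int_0^{r_1}\!\!\int_{\Sn}\Phi\big(t-rc^-(p,r,\omega),x+r\omega\big)\,r^{n-1}d\omega\,dr\;.
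\]
The second expression gives \eqref{regular}. The first gives $X(T_\rho)=\int\rho(u^-,x')\,d_pu^-(X)\,dx'$. This integrand is non-negative, since $u^-(\cdot,x')$ does not decrease along future causal curves. By Lemma~\ref{small}(iii) it is positive on a non-empty open set.
\end{proof}

Suppose now that $q_0\in E^-(p_0)\setminus\{p_0\}$. Choose $r_0$ so small that Lemma~\ref{small} applies on the cylinder $\mathcal C=\{|t|\le2r_0,\ |x|\le r_0\}$, that $dt$ is timelike there, that $p_0\notin\mathcal C$, and that the top of $\mathcal C$ lies in $I^+(q_0)$. For $z\in\Sn$ define
\[
 v(q,z)=u^+(q,r_0z)\;,\qquad b(p,z)=\sup\{t\in[-2r_0,2r_0]:(t,r_0z)\le p\}\;,
\]
with $\sup\emptyset=-\infty$. For the observer at $x=r_0z$, these are the first time at which $q$ is seen and the last time at which a signal can be sent to $p$. The function $v$ is $C^{k,1}$ for $q$ near $q_0$, and $b$ is upper semi-continuous by (C1).

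\begin{lemma}\label{envelope}
For $(p,q)$ near $(p_0,q_0)$,
\begin{equation}\label{env1}
 q\le p\iff v(q,z)\le b(p,z)\ \text{ for some }z\in\Sn\;.
\end{equation}
If $k=2$, there are a compact set $\cA\subset\Sn$ and a $C^{2,1}$ function $\tilde b(p,z)$, defined for $p$ near $p_0$ and all $z\in\Sn$, such that for $(p,q)$ near $(p_0,q_0)$
\begin{equation}\label{env2}
 q\le p\iff\min_{z\in\cA}\big[v(q,z)-\tilde b(p,z)\big]\le0\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $q_0\not\ll p_0$, the top of $\mathcal C$ misses $J^-(p_0)$. It therefore misses $J^-(p)$ for $p$ near $p_0$. A causal curve from $q$ to $p$ must then meet the side of $\mathcal C$ at some point $(t,r_0z)$, and $v(q,z)\le t\le b(p,z)$. The converse implication in \eqref{env1} is transitivity.

Let $k=2$, and consider the compact set $\cA_0=\{z:v(q_0,z)\le b(p_0,z)\}$. For $z\in\cA_0$ put $m_0=(v(q_0,z),r_0z)$, so that $q_0\le m_0\le p_0$. By (C2), any causal curve from $m_0$ to $p_0$ continues the null geodesic from $q_0$ to $m_0$. Hence there is exactly one past causal vector $X_0$ with $\exp_{p_0}X_0=m_0$. Its geodesic remains achronal up to $q_0$, so $m_0$ is not conjugate to $p_0$, by (C3). Thus $\exp_pX=m$ has a unique solution $X(p,m)$ near $X_0$, of class $C^{1,1}$ near $(p_0,m_0)$. With $\gamma$ the corresponding geodesic, $\sigma(p,m)=\frac12g(X,X)$ satisfies $d\sigma=g(\dot\gamma(1),dm)-g(X,dp)$. So $\sigma$ is $C^{2,1}$, and its derivative with respect to the time coordinate of $m$ is positive.

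We claim that, near $(p_0,m_0)$, $m\le p$ if and only if $\sigma(p,m)\le0$. If $\sigma\le0$, then $X$ is past causal and $m\le p$. Conversely, let $(p_j,m_j)\to(p_0,m_0)$ with $m_j\le p_j$, and write $m_j=\exp_{p_j}X_j$ with $X_j$ past causal. By \eqref{speed}, the velocities of these geodesics lie in a compact subset of $TM$. Every limit point $X$ of $(X_j)$ is thus past causal and satisfies $\exp_{p_0}X=m_0$. Hence $X_j\to X_0$, so $X_j=X(p_j,m_j)$ and $\sigma(p_j,m_j)\le0$ for large $j$. This proves the claim.

The set $J^-(p)$ meets each $t$-line of $\mathcal C$ in an initial segment. Near $(p_0,z)$, the function $b$ is therefore given by the implicit equation $\sigma=0$, and is $C^{2,1}$. It follows that $b$ is $C^{2,1}$ on an open set $P\times\cA'\supset\{p_0\}\times\cA_0$. Let $\cA\subset\cA'$ be a compact neighbourhood of $\cA_0$, and let $\tilde b=\chi(z)b$, where $\chi\in C_c^\infty(\cA')$ equals $1$ on $\cA$. By semi-continuity, $v(q,z)>b(p,z)$ for all $z\notin\cA$ when $(p,q)$ is near $(p_0,q_0)$. So \eqref{env1} reduces to \eqref{env2}.
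\end{proof}

\section{The second derivatives of $\tpm$}\label{second}

For $C^{1,1}$ metrics \eqref{env2} is not available. We use instead the semiconvexity of the boundary of $J^-(p)$, which is familiar from the theory of horizons~\cite{CDGH}. The geodesic flow converts it into information on the dependence on $p$.

\begin{proposition}\label{kone}
If $k=1$, every pair $(p_0,q_0)$ is regular.
\end{proposition}

\begin{proof}
We may assume $q_0\in E^-(p_0)\setminus\{p_0\}$. Let $B=\{|x|<\delta\}$, with $\delta$ small compared with $r_0$, and let $P$ be a small coordinate ball about $p_0$. The discs $\{\pm2\delta\}\times\overline B$ lie in $I^\pm(q_0)$. Hence, for $p\in P$, the lower disc lies in $I^-(p)$ and the upper one misses $J^-(p)$. Between them $J^-(p)=\{t\le u(p,x)\}$, where $u$ is continuous by (C1).

By \eqref{env1} and Lemma~\ref{small}(i), $u(p,x)$ is the maximum of $u^-(m,x)$ over the points $m\le p$ on the side of $\mathcal C$. These functions of $x$ are bounded in $C^{1,1}(B)$. So $u(p,\cdot)$ is Lipschitz and semiconvex, uniformly in $p$, and its Hessian is a measure with uniformly bounded mass on compact subsets of $B$. With $B'=\{|x|<\delta/2\}$ we obtain
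\begin{equation}\label{BV}
 \|\nabla_xu(p,\cdot+y)-\nabla_xu(p,\cdot)\|_{L^1(B')}\le C|y|\;,\qquad|y|\le\delta/4\;.
\end{equation}

\smallskip\noindent{\sc 1. The differential of $u$.}
Let $\gamma\colon[0,L]\to M$ be a null geodesic from $q=(u(p,x),x)$ to $p$. Normalise it, and define $\zeta$ and $\pi$, by
\[
 -g(\dot\gamma(0),\cdot)=dt-\zeta\cdot dx\;,\qquad -g(\dot\gamma(L),\cdot)=\pi\;.
\]
By \eqref{speed}, $|\dot\gamma|_h$ is bounded above and away from zero, and $L,\zeta,\pi$ are bounded, all uniformly. We claim that for all $W\in T_pM$ and $y\in\R^n$
\begin{equation}\label{dini}
 \liminf_{a\to0^+}\frac{u(p+aW,x+ay)-u(p,x)}a\ge\pi(W)+\zeta\cdot y\;.
\end{equation}
Indeed, let $y_0<\pi(W)+\zeta\cdot y$. Let $Y$ be the field along $\gamma$ which is affine in a parallel frame and has end values $(y_0,y)$ and $W$. Take $h$ Euclidean in the two charts, and put $\gamma_a=\exp^h_\gamma(aY)$. Then
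\[
 \partial_a\,g(\dot\gamma_a,\dot\gamma_a)\big|_{a=0}=2g(\dot\gamma,\nabla_{\dot\gamma}Y)=\frac2L\big(y_0-\zeta\cdot y-\pi(W)\big)<0\;.
\]
So $q+a(y_0,y)\ll p+aW$ for small $a>0$, which proves \eqref{dini}. As $u$ is continuous, \eqref{dini} shows that it is Lipschitz on $P\times B$. It also shows that $d_pu=\pi$ and $\nabla_xu=\zeta$ wherever $u$ is differentiable.

\smallskip\noindent{\sc 2. Comparison of two geodesics.}
At any two points of differentiability,
\begin{equation}\label{flow}
 |d_pu(p,x)-d_pu(p',x')|\le C\big(|p-p'|+|x-x'|+|\nabla_xu(p,x)-\nabla_xu(p',x')|\big)\;.
\end{equation}
To see this, denote the bracket by $\epsilon$, and let $\gamma,\gamma'$ be the two geodesics, with $L\le L'$. Their initial data differ by $O(\epsilon)$. The geodesic spray is locally Lipschitz, so by Gronwall's lemma $\dot\gamma(L)$ and $\dot\gamma'(L)$ are at distance $O(\epsilon)$ in $TM$. Consequently $c(L'-L)\le\mathsf t(p')-\mathsf t(\gamma'(L))\le C\epsilon$. Hence $\dot\gamma(L)$ and $\dot\gamma'(L')$ are at distance $O(\epsilon)$, which is \eqref{flow}.

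\smallskip\noindent{\sc 3. Exchange of the variables.}
Call $p$ \emph{good} if $u$ is differentiable at $(p,x)$ for almost every $x$. Almost every $p$ is good. For good $p$, \eqref{BV} and \eqref{flow} give
$\|d_pu(p,\cdot+y)-d_pu(p,\cdot)\|_{L^1(B')}\le C|y|$.
So for every measurable $\psi$ with $|\psi|\le1$, the function $p\mapsto\int_{B'}\psi(x)[u(p,x+y)-u(p,x)]\,dx$ has Lipschitz constant at most $C|y|$. Dividing by $|y|$, letting $y\to0$ along each axis, and taking the supremum over $\psi$, we find
\[
 \|\nabla_xu(p,\cdot)-\nabla_xu(p',\cdot)\|_{L^1(B')}\le C|p-p'|\;.
\]
A second use of \eqref{flow} gives $\|d_pu(p,\cdot)-d_pu(p',\cdot)\|_{L^1(B')}\le C|p-p'|$ for good $p,p'$.

Let $\rho$ be supported in $U=(-2\delta,2\delta)\times B'$. Then $T_\rho=\int\Phi(u,x)\,dx$ is Lipschitz, and $dT_\rho=\int\rho(u,x)\,d_pu\,dx$ at good points. On this set of full measure $dT_\rho$ has Lipschitz norm at most $C\|\rho\|_{C^{0,1}}$, and \eqref{regular} follows.
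\end{proof}

\section{The third derivatives of $\tpm$}\label{third}

The cancellation at the corners is the content of the following elementary lemma.

\begin{lemma}\label{triangle}
Let $H\in C^1(\R^n)$, with $|\nabla H|\le\Lambda$ and $\mathrm{Lip}(\nabla H)\le\Lambda$. Let $\eta_1,\eta_2,\eta_3\in\Sn$ be distinct, and let $A$ be the area of the plane triangle they span. Denote by $a_{ij}$ the mean value of $\nabla H$ on the segment $[\eta_i,\eta_j]$, and set
\[
 S_{ij,l}=\big(H(\eta_i)-H(\eta_j)\big)^2\big[H(\eta_l)-H(\eta_i)-a_{ij}\cdot(\eta_l-\eta_i)\big]\;.
\]
Then $S_{ij,l}=S_{ji,l}$, and $|S_{12,3}+S_{23,1}+S_{31,2}|\le500\,\Lambda^3A^2$.
\end{lemma}

\begin{proof}
The symmetry follows from $H(\eta_i)-H(\eta_j)=a_{ij}\cdot(\eta_i-\eta_j)$. We restrict $H$ to the plane of the triangle. The vertices lie on the unit sphere, so $A>0$ and the circumradius $R$ is at most $1$. Let $D$ be the length of the longest side. Subtract from $H$ the affine function which agrees with it at the vertices. Call the difference $G$, and let $\xi$ be the gradient of that affine function.

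By Rolle's theorem, the derivative of $G$ in the direction of a side vanishes somewhere on that side. It is therefore bounded by $\Lambda D$ on the whole triangle. The angle between the two shorter sides has sine $D/2R$. Hence, on the triangle,
\begin{equation}\label{circ}
 |\nabla G|\le4\Lambda R\;,\qquad|\xi|\le5\Lambda\;.
\end{equation}
(The first bound is a form of the circumradius estimate for linear interpolation~\cite{KT}.)

Let $\mathbf t$ and $\nu$ be the unit tangent and the outer unit normal of the boundary, and put $f=(\xi\cdot\mathbf t)^2$. On the side $[\eta_i,\eta_j]$, of length $\ell$, we have $(H(\eta_i)-H(\eta_j))^2=\ell^2f$ and $\nu\cdot(\eta_l-\eta_i)=-2A/\ell$. Moreover, the mean of $\nabla G$ on this side is parallel to $\nu$. So the square bracket in $S_{ij,l}$ equals $2A\ell^{-2}\int_{[\eta_i,\eta_j]}\partial_\nu G$, and
\[
 S_{12,3}+S_{23,1}+S_{31,2}=2A\oint f\,\partial_\nu G\;.
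\]
Let $f_0$ be the value of $f$ on the longest side, and $\beta$ the value of $\nabla G$ at a vertex. Since $\oint\nu=0$,
\[
 \oint f\,\partial_\nu G=f_0\oint\partial_\nu G+\oint(f-f_0)(\nabla G-\beta)\cdot\nu+\beta\cdot\oint f\nu\;.
\]
We estimate the three terms in absolute value. The first is at most $2\Lambda|\xi|^2A$, by the divergence theorem. A side of length $\ell$ other than the longest makes with the longest an angle of sine $2A/(\ell D)$. On it, $|f-f_0|\le2|\xi|^2A/(\ell D)$ and $|\nabla G-\beta|\le\Lambda D$. So the second term is at most $4\Lambda|\xi|^2A$.

For the third term, identify the plane with $\mathbb C$, with the circumcentre at $0$ and the vertices at $z_1,z_2,z_3$. Let $e$ range over $z_1-z_2$, $z_2-z_3$, $z_3-z_1$. Then $|\oint f\nu|=|\sum fe|$, and
\[
 4fe=\bar\xi^2\,e^2/\bar e+2|\xi|^2e+\xi^2\bar e\;.
\]
The last two terms sum to zero over the sides. For $e=z_i-z_j$, the relation $\bar z_i=R^2/z_i$ gives $e^2/\bar e=-z_iz_j(z_i-z_j)/R^2$. Therefore
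\[
 \sum e^2/\bar e=(z_1-z_2)(z_2-z_3)(z_3-z_1)/R^2\;,
\]
which has modulus $4A/R$. Thus $|\oint f\nu|=|\xi|^2A/R$, and by \eqref{circ} the third term is at most $4\Lambda|\xi|^2A$. Altogether the sum is bounded by $20\Lambda|\xi|^2A^2\le500\Lambda^3A^2$.
\end{proof}

We return to the setting of Lemma~\ref{envelope}, with $k=2$. Let $e_0,\dots,e_n$ be a $C^{2,1}$ orthonormal frame which coincides with the coordinate frame at $q_0$. Put
\[
 \lambda(q,z)=e_0v\;,\qquad\eta(q,z)=\lambda^{-1}(e_1v,\dots,e_nv)\;.
\]
By Lemma~\ref{small}(iii), we may choose $r_0$ so small that $\lambda(q_0,\cdot)>0$ and $\eta(q_0,\cdot)$ is $C^1$-close to $z\mapsto-z$. By Lemma~\ref{small}(ii), $|\eta|=1$. Hence, for $q$ near the closure of a small ball $U'$ about $q_0$, we have $\lambda>0$ and $\eta(q,\cdot)$ is a diffeomorphism of $\Sn$. We denote its inverse by $Z(q,\cdot)$. The maps $\lambda$, $\eta$ and $Z$ are jointly $C^{1,1}$.

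\begin{proposition}\label{uniform}
Let $\beta(s,z)$ be defined for $s$ in an open interval and $z\in\Sn$, with $\|\beta\|_{C^{2,1}}\le\Lambda$. Let $\rho\in C^{1,1}$ be supported in a compact set $K\subset U'$. Let $z_1,\dots,z_N\in\Sn$ be distinct, and let $\theta\colon\R\to[0,1]$ be smooth and non-decreasing. Then
\[
 V(s)=\int\rho\,\prod_{i=1}^N\theta(w_i)\,dq\;,\qquad w_i(s,q)=v(q,z_i)-\beta(s,z_i)\;,
\]
satisfies $\|V\|_{C^{2,1}}\le C\|\rho\|_{C^{1,1}}$. The constant depends on $v$, the frame, $K$ and $\Lambda$, but not on $N$, the points $z_i$, or $\theta$.
\end{proposition}

\begin{proof}
We normalise $\|\rho\|_{C^{1,1}}=1$ and put $\kappa(s,q,z)=-\partial_s\beta/\lambda$, which is $C^{1,1}$. For a function $F(s,q,z)$ write $F_i=F(s,q,z_i)$. Let $\ell_{ij}=|\eta_i-\eta_j|$, and let $A_{ijl}$ be the area of the triangle $\eta_i\eta_j\eta_l$. Since $Z$ is Lipschitz,
\begin{equation}\label{twist}
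 |F_i-F_j|\le C\,\mathrm{Lip}(F)\,\ell_{ij}\;.
\end{equation}
This applies to $\eta$, $\kappa$, $D\eta$ and $D\kappa$, where $D$ denotes first derivatives in $(s,q)$.

\smallskip\noindent{\sc 1. A transport identity.}
For $I\subset\{1,\dots,N\}$ define
\[
 \Theta_I=\prod_{i\in I}\lambda_i\theta'(w_i)\prod_{l\notin I}\theta(w_l)\ge0\;.
\]
The densities $\Theta_i$, $\Theta_{ij}$ and $\Theta_{ijl}$ are smoothed versions of the cones, creases and corners. We denote the vector field $y_s\partial_s+y_0e_0+\sum_{a=1}^ny_ae_a$ by $Y=(y_s,y_0,y)$. Then
\[
 Yw_l=\lambda_lY[l]\;,\qquad\text{where}\quad Y[l]:=y_s\kappa_l+y_0+y\cdot\eta_l\;.
\]
Suppose that $Y$ is Lipschitz, vanishes for $q$ outside a compact subset of $U'$, and satisfies $Y[i]\equiv0$ for all $i\in I$. Then $Y$ annihilates the factors $\theta'(w_i)$. Integrating the coordinate divergence of $\Theta_IY$ over $q$ gives, for almost every $s$,
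\begin{equation}\label{transport}
 \frac d{ds}\int y_s\,\Theta_I=\int(\Div_IY)\,\Theta_I+\sum_{l\notin I}\int Y[l]\,\Theta_{I\cup\{l\}}\;.
\end{equation}
Here $\Div_IY:=\Div Y+\sum_{i\in I}Y\log\lambda_i$. We only use $|I|\le2$, so that $|\Div_IY|\le C(|Y|+|DY|)$.

\smallskip\noindent{\sc 2. Three mass bounds.}
For every compact $K'\subset U'$ there is a constant $C$ such that
\begin{equation}\label{mass}
 \sum_i\int_{K'}\Theta_i\le C\;,\qquad
 \sum_{i<j}\int_{K'}\ell_{ij}^2\,\Theta_{ij}\le C\;,\qquad
 \sum_{i<j<l}\int_{K'}A_{ijl}^2\,\Theta_{ijl}\le C\;.
\end{equation}
(The last two are analogous to the local bounds for the first two Hessian measures of a convex function, compare~\cite{TW}.) Let $0\le\chi\in C_c^\infty(U')$ equal $1$ on $K'$. We apply \eqref{transport} three times with $y_s=0$, so that its left-hand side vanishes.

Take $I=\emptyset$ and $Y=\chi e_0$. Then $Y[l]=\chi$, and the first bound follows from $\Theta_\emptyset\le1$.

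Take $I=\{i\}$ and $Y=\chi\,(0,1,-\eta_i)$. Then $Y[j]=\frac12\chi\,\ell_{ij}^2$. Summing over $i$, and using the first bound on $\supp\chi$, gives the second.

Take $I=\{i,j\}$ and $Y=\chi\,\ell_{ij}^2\,(0,|m|^2,-m)$, where $m=\frac12(\eta_i+\eta_j)$. Then
\[
 Y[l]=\tfrac14\chi\,\ell_{ij}^2\big(\ell_{il}^2+\ell_{jl}^2-\ell_{ij}^2\big)\;,
\]
which vanishes for $l\in\{i,j\}$. By \eqref{twist}, $|Y|+|DY|\le C\ell_{ij}^2$. When we sum over all pairs, each $\Theta_{ijl}$ receives three coefficients. By Heron's formula their sum is $4\chi A_{ijl}^2$. The third bound thus follows from the second on $\supp\chi$.

\smallskip\noindent{\sc 3. The first two derivatives.}
Direct differentiation gives $V'=\sum_i\int\rho\kappa_i\Theta_i$. The field $X=\partial_s-\kappa e_0$ satisfies $X_i[j]=\kappa_j-\kappa_i$. Applying \eqref{transport} with $I=\{i\}$ and $Y=\rho\kappa_iX_i$, and summing over $i$, we get
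\begin{equation}\label{Vtwo}
 V''=\sum_i\int\alpha_i\,\Theta_i-\sum_{i<j}\int\rho\,(\kappa_i-\kappa_j)^2\,\Theta_{ij}=:V_1-V_2\;,
\end{equation}
where $\alpha=\Div(\rho\kappa X)+\rho\kappa X\log\lambda$. The function $\alpha(s,q,z)$ has Lipschitz norm at most $C$. By \eqref{twist} and \eqref{mass}, $V$, $V'$ and $V''$ are bounded by $C$.

\smallskip\noindent{\sc 4. The third derivative.}
Both $V_1$ and $V_2$ are Lipschitz in $s$, so it suffices to bound their derivatives almost everywhere. With $I=\{i\}$ and $Y=\alpha_iX_i$ we obtain
\[
 V_1'=\sum_i\int\Div_{\{i\}}(\alpha_iX_i)\,\Theta_i-\sum_{i<j}\int(\alpha_i-\alpha_j)(\kappa_i-\kappa_j)\,\Theta_{ij}\;,
\]
and $|V_1'|\le C$ by \eqref{twist} and \eqref{mass}.

To treat $V_2$, fix $\psi\in C_c^\infty((0,\infty))$ with $\psi(1)=1$, and set
\[
 H(s,q,y)=\psi(|y|)\,\kappa\big(s,q,Z(q,y/|y|)\big)\;,\qquad y\in\R^n\;.
\]
Then $\|H\|_{C^{1,1}}\le C$ and $\kappa_i=H(s,q,\eta_i)$. Define $a_{ij}$ and $S_{ij,l}$ from $H(s,q,\cdot)$ as in Lemma~\ref{triangle}. The $a_{ij}$ have Lipschitz norm at most $C$ in $(s,q)$. We take $I=\{i,j\}$ and
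\[
 Y=\rho\,(\kappa_i-\kappa_j)^2\,\big(1,\ a_{ij}\cdot\eta_i-\kappa_i,\ -a_{ij}\big)\;.
\]
Then $Y[l]=\rho\,S_{ij,l}$, which vanishes for $l\in\{i,j\}$. Also $|Y|+|DY|\le C\ell_{ij}^2$ by \eqref{twist}. Summing \eqref{transport} over all pairs gives
\[
 |V_2'|\le C\sum_{i<j}\int_K\ell_{ij}^2\,\Theta_{ij}+\sum_{i<j<l}\int_K|S_{ij,l}+S_{jl,i}+S_{li,j}|\,\Theta_{ijl}\;.
\]
By Lemma~\ref{triangle} the last coefficient is at most $CA_{ijl}^2$. Hence $|V_2'|\le C$ by \eqref{mass}.
\end{proof}

\begin{corollary}\label{ktwo}
If $k=2$, every pair $(p_0,q_0)$ is regular.
\end{corollary}

\begin{proof}
We may assume $q_0\in E^-(p_0)\setminus\{p_0\}$. Choose coordinate balls $P\ni p_0$ and $U\ni q_0$, with $\overline U\subset U'$, on which \eqref{env2} holds and $\tilde b$ has finite $C^{2,1}$ norm. Let $\cA_j$ be an increasing sequence of finite subsets of $\cA$ with dense union. Let $\theta_j$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1/j]$ and to $1$ on $[0,\infty)$. Set
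\[
 V^{(j)}(p)=\int\rho(q)\prod_{z\in\cA_j}\theta_j\big(v(q,z)-\tilde b(p,z)\big)\,dq\;.
\]
Proposition~\ref{uniform} bounds the derivatives of $V^{(j)}$ up to third order along every straight line in $P$. By polarisation, $\|V^{(j)}\|_{C^{2,1}(P)}\le C\|\rho\|_{C^{1,1}}$ uniformly in $j$.

Let $w=\min_{\cA}(v-\tilde b)$. As $j\to\infty$, the product tends to the characteristic function of $\{w\ge0\}$. For fixed $p$ the set $\{w=0\}$ has measure zero, since $w$ is strictly increasing in $t$. So $V^{(j)}\to\int\rho-T_\rho$ pointwise, and the $C^{2,1}$ bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every pair is regular, by Proposition~\ref{kone} and Corollary~\ref{ktwo}. Let $K\subset M$ be compact and let $p_0\in M$. Cover $K$ by finitely many of the sets $U$ associated with the pairs $(p_0,q_0)$, $q_0\in K$. Split $\varphi$ by a partition of unity, multiply each piece by $\sqrt{|\det g|}\in C^{k,1}$, and apply \eqref{regular}. This bounds $\tp$ near $p_0$. By compactness and time reversal, for every relatively compact open set $\Omega$,
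\begin{equation}\label{compact}
 \|\tpm\|_{C^{k,1}(\Omega)}+\|\varphi\|_{L^1}\le C(K,\Omega)\sup|\varphi|_3\qquad\text{if }\supp\varphi\subset K\;.
\end{equation}

We pass to general weights by summation, as in~\cite{CGM}. Let $\{\chi_j\}$ be a locally finite smooth partition of unity with compact supports, and let $\Omega_j$ be an increasing exhaustion of $M$ by relatively compact open sets. By \eqref{compact} there are constants $C_j$ with
\[
 \|\tau^\pm_{\chi_j\varphi}\|_{C^{k,1}(\Omega_j)}+\|\chi_j\varphi\|_{L^1}\le C_j\sup_{\supp\chi_j}|\varphi|_3\;.
\]
Choose a continuous $\varepsilon>0$ with $\varepsilon\le2^{-j}/C_j$ on $\supp\chi_j$. If $|\varphi|_3\le\varepsilon$ outside a compact set, then $\varphi$ is integrable and $\tpm=\sum_j\tau^\pm_{\chi_j\varphi}$ converges locally in $C^{k,1}$. The positive weight $\sum_j\delta_j\chi_j$ satisfies this condition whenever $\delta_j>0$ and $\delta_j|\chi_j|_3\le2^{-j}\varepsilon$.

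Finally let $\varphi>0$ and $p\in M$. Write $\varphi=\chi\varphi+(1-\chi)\varphi$, where $0\le\chi\le1$ is smooth, has small support, and equals $1$ at $p$. The volume function of the second term is $C^1$ and does not decrease along future causal curves. Lemma~\ref{vertex} applies to the first term. Hence $X(\tp)>0$ for all future causal $X\neq0$ at $p$, which means that $\nabla\tp(p)$ is timelike.
\end{proof}

\section{Dropping the decay condition}\label{nodecay}

Some restriction on $\varphi$ is needed in general. With $\varphi=1$ the volume function can fail to be differentiable~\cite{CGM}, or can be $C^1$ without being $C^2$~\cite{GH}. This can happen only when $E^-(p)$ is non-compact.

\begin{corollary}\label{cpt}
Let $\varphi$ be smooth and integrable over each $J^-(p)$. If $E^-(p_0)$ is compact, then $\tp$ is $C^{k,1}$ near $p_0$, with timelike gradient if $\varphi>0$.
\end{corollary}

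\begin{proof}
Let $K$ be a compact neighbourhood of $E^-(p_0)$. By (C1) there is a connected open set $P$, with $p_0\in P\subset K$, such that $E^-(p)\cap\partial K=\emptyset$ for $p\in P$. Each point of $E^-(p)$ is joined to $p$ by a curve in $E^-(p)$, so $E^-(p)\subset K$. If $q\notin K$, the disjoint open sets $\{p:q\ll p\}$ and $\{p:q\not\le p\}$ therefore cover $P$, and one of them contains $P$. Thus $\tau^-_{(1-\chi)\varphi}$ is constant on $P$ for any cut-off function $\chi\in C_c^\infty(M)$ equal to $1$ on $K$. Now apply \eqref{compact} to $\chi\varphi$. The gradient is timelike by the same argument as above.
\end{proof}

Suppose, for instance, that a causal spacetime with a $C^{2,1}$ metric has no past observer horizons, that is, $I^+(\gamma)=M$ for every past-inextendible causal curve $\gamma$. Then it is globally hyperbolic and every $I^-(p)$ contains a compact Cauchy surface $\mathcal S$, see \cite[Section~3.2]{GH}. So $E^-(p)\subset J^-(p)\cap J^+(\mathcal S)$ is compact. If the cosmological volume function $\tau^-_1$ is finite, it is $C^1$ by~\cite{GH}. Corollary~\ref{cpt} shows that it is $C^{2,1}$. The canonical Riemannian metric of~\cite{GH}, obtained by reversing the sign of $g$ along $\nabla\tau_1^-$, is consequently $C^{1,1}$ and has locally bounded curvature.

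\begin{corollary}\label{frechet}
Let $\Sigma$ be a closed connected manifold with a $C^{k,1}$ Riemannian metric, $k\in\{1,2\}$, and let $\psi$ be smooth. Then $F(y)=\int_\Sigma d(y,x)^2\psi(x)\,d\mathrm{vol}(x)$ is $C^{k,1}$.
\end{corollary}

\begin{proof}
In the product spacetime $\R\times\Sigma$ we have $J^-(0,y)=\{(t,x):t\le-d(y,x)\}$. Take $\varphi=2t\chi(t)\psi(x)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-\mathrm{diam}\,\Sigma,0]$. Then $\tp(0,\cdot)-F$ is constant.
\end{proof}

\section{Showing that the results are sharp}\label{examples}

Both examples are products $M=\R\times\Sigma$, with $g=-dt^2+g_\Sigma$. Here $\Sigma=N\times\mathbb T^{n-2}$, where $N$ is a complete surface and $\mathbb T=\R/\mathbb Z$. The torus is omitted when $n=2$. Such products are globally hyperbolic, and $J^-(0,y)=\{t\le-d(y,\cdot)\}$. The point $p$ will lie in $\{t=0\}$, so the reflection $t\mapsto-t$ reduces both claims to those for $\tp$.

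\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Let $N$ be the flat Klein bottle, the quotient of $\R^2$ by the maps $(x_1,x_2)\mapsto(x_1+1,-x_2)$ and $(x_1,x_2)\mapsto(x_1,x_2+1)$. Let $y_s=(0,s)\in N$ and $p_s=(0,y_s,0)\in M$. For $a\ge0$ and $x\in N$ put
\[
 \Psi(a,x)=-\int_{[-\frac12,\frac12]^{n-2}}\int_{-\sqrt{a+|x'|^2}}^0\varphi(t,x,x')\,dt\,dx'\;.
\]
For $a>0$ this function is smooth and $\partial_a\Psi<0$. All its $x$-derivatives are continuous up to $a=0$. Up to an additive constant, $\tp(p_s)$ equals
\[
 T(s)=\int_{D_s}\Psi(|\zeta|^2,y_s+\zeta)\,d\zeta\;,
\]
where $y_s+D_s\subset\R^2$ is the Dirichlet domain of $y_s$.

Relative to $y_s$, the orbit of $y_s$ consists of the points $(j,m)$ with $j$ even and $(j,m-2s)$ with $j$ odd, where $j,m\in\mathbb Z$. For small $s$ only $|j|,|m|\le1$ matter. So $D_s$ is the part of the trapezoid
\[
 Q_s=\big\{|\zeta_2|\le\tfrac12,\ |\zeta_1|\le\beta\big\}\;,\qquad\beta=\tfrac12+2s^2+2s\zeta_2\;,
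\]
on which $|\zeta_1|\le\beta+\frac12-|\zeta_2+2s|$. The integral $T_0(s)$ over the whole of $Q_s$ is smooth in $s$. Indeed, on a fixed disc about $\zeta=0$ the parameter enters only through the second argument of $\Psi$, and outside this disc the integrand is smooth.

For $s\ne0$ the set $Q_s\setminus D_s$ consists of two triangles of diameter $O(s)$. Each has area $2s^2$, and their centroids are
\[
 \zeta^\pm=\Big(\pm\big(\tfrac12+\tfrac{|s|}3\big),\ \mathrm{sgn}(s)\big(\tfrac12-\tfrac{2|s|}3\big)\Big)+O(s^2)\;.
\]
We have $|\zeta^\pm|^2=\frac12-\frac13|s|+O(s^2)$. In $N$, the points $y_s+\zeta^\pm$ equal $x_*\pm\frac13(|s|,s)+O(s^2)$, where $x_*=(\frac12,\frac12)$. Replacing the integrand on each triangle by its value at the centroid produces an error $O(s^4)$. In the sum over the two triangles the first $x$-derivatives of $\Psi$ cancel, and we obtain
\begin{equation}\label{cubic}
 T(s)=T_0(s)-4s^2\,\Psi(\tfrac12,x_*)+\tfrac43|s|^3\,\partial_a\Psi(\tfrac12,x_*)+O(s^4)\;.
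\end{equation}
The coefficient of $|s|^3$ is non-zero. So $T$ has no Taylor expansion of order three at $0$, and $\tp$ is not three times differentiable at $p_0$.
\end{proof}

Formula \eqref{cubic} applies equally to $\Psi(a,x)=a\psi(x)$. On this Klein bottle, therefore, no smooth positive density has a $C^3$ Fr\'echet function.

The second example rests on the branching of geodesics of $C^{1,\alpha}$ metrics, a phenomenon that goes back to Hartman and Wintner~\cite{Hartman,HW}. Two minimisers leave a point in different directions, merge, and then fan out over an open set.

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Let $N=(\R/2\mathbb Z)\times\R$, with the $C^{1,\alpha}$ metric
\[
 dx^2+f(x)\,dy^2\;,\qquad f(x)=1+|\sin(\pi x/2)|^{1+\alpha}\;.
\]
We represent $x$ in $[-1,1]$, and set
\[
 a(x)=\int_0^{|x|}\sqrt{1-1/f}\;,\qquad c_0=\int_0^1(f-1)^{-1/2}\;.
\]
The constant $c_0$ is finite because $\alpha<1$. We claim that
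\begin{equation}\label{dist}
 d_N\big((x,0),(x',y')\big)=|y'|+a(x)+a(x')\qquad\text{if }|y'|\ge6c_0\;.
\end{equation}

Along an arc with $|dy/dx|=(f(f-1))^{-1/2}$ the length element equals $|dy|+\sqrt{1-1/f}\,|dx|$. Such an arc reaches the line $x=0$ after a change of at most $c_0$ in $y$. Two such arcs, joined by a segment of that line, give the upper bound in \eqref{dist}.

For the lower bound, take any curve joining the two points, and let $F\in[1,2]$ be the minimum of $f$ along it. By the Cauchy--Schwarz inequality, its length element is at least $\sqrt F\,|dy|+\sqrt{1-F/f}\,|dx|$. Since $f$ increases with $|x|$, its length is at least
\[
 \sqrt F\,|y'|+\Big(\int_0^{|x|}+\int_0^{|x'|}\Big)\sqrt{(1-F/f)_+}\;.
\]
Now $\sqrt{1-1/f}-\sqrt{(1-F/f)_+}\le(F-1)(f-1)^{-1/2}$ and $\sqrt F-1\ge\frac13(F-1)$. So the length is at least $|y'|+a(x)+a(x')+(F-1)(\frac13|y'|-2c_0)$, which proves \eqref{dist}.

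Let $o_s=((1+s,0),0)\in\Sigma$, $d_s=d(o_s,\cdot)$ and $T(s)=\tp(0,o_s)$. Then
\[
 T(s)+T(-s)-2T(0)=\int_\Sigma\Big(\int_{-d_0}^{-d_s}+\int_{-d_0}^{-d_{-s}}\Big)\varphi\,dt\,d\mathrm{vol}\;.
\]
We split $\Sigma$ into $\{|y|>6c_0\}$ and the compact set $K=\{|y|\le6c_0\}$. At $o_{\pm s}$ the function $a$ takes the value $a(1-|s|)=a(1)-|s|/\sqrt2+o(s)$. By \eqref{dist}, we have $d_{\pm s}\le d_0$ throughout the first region, and $d_0-d_{\pm s}\ge c|s|$ on a compact part of it of positive volume. As $\varphi>0$, this region contributes at least $c'|s|$, with $c'>0$.

Since $|d_s-d_0|\le|s|$ and $\varphi$ is continuous, the contribution of $K$ is
\[
 \int_K\varphi(-d_0,\cdot)\,(2d_0-d_s-d_{-s})\,d\mathrm{vol}+o(s)\;.
\]
Given $o\ne o_0$, choose $m\ne o_0$ close to $o_0$ on a minimiser from $o_0$ to $o$. Then $d_s(o)\le d(o_s,m)+d(m,o)$, with equality at $s=0$. The right-hand side is smooth in $s$, because the metric is smooth near $o_0$. Hence the quotient $(2d_0-d_s-d_{-s})/|s|$, which is bounded below by $-2$, has non-negative lower limit at $o$. Fatou's lemma now gives
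\[
 \liminf_{s\to0}\frac{T(s)+T(-s)-2T(0)}{|s|}\ge c'>0\;.
\]
So $\tp$ is not differentiable at $(0,o_0)$.
\end{proof}

\end{document}
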